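# Counting statistics in coupled dots and the smallest "fractional charge"

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the current through interacting quantum dots at large bias has all its cumulants, and not only its shot noise, equal to those of non-interacting fermions of charge $qe$. For every finite system this happens exactly when $q$ is at least a threshold $q_*$, and we give the transmission of the equivalent fermions. A threshold below 1 requires an exceptional point. For $N\ge2$ dots in strong Coulomb blockade, the possible thresholds are $1/(2N)$, $1/(2N-1)$, and all real numbers from $1/(2N-2)$ upward. For two dots in series we find all parameters with $q_*<1$. In particular, a symmetric, aligned double dot whose tunneling rates are four times the interdot hopping has exactly the cumulants of free fermions of charge $e/3$.

---

Shot noise provides a direct measure of the quasi-particle charge in the fractional quantum Hall effect [1]. Away from weak backscattering, the charge is extracted by comparing the data with a formula for non-interacting particles [2]. That formula derives from a generating function $\lambda(s)$, which fixes all the current cumulants $C_k=\lambda^{(k)}(0)$. For free fermions of charge $q$ at zero temperature, with $e=\hbar=1$, it reads [3]

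$$
\lambda(s)=\int\frac{dE}{2\pi}\ln\!\big[1+T(E)(e^{qs}-1)\big]+b\,(e^{qs}-1). \tag{1}
$$

Here $0\le T\le1$ is an integrable transmission, and $b\ge0$ allows for the Poissonian limit of many almost closed channels. The current is $I=C_1$, the noise is $S(0)=2C_2$, and the Fano factor is $F=C_2/C_1$.

Interacting electrons can imitate such particles. Elattari and Gurvitz [4] found that the noise of a weakly coupled double dot in strong Coulomb blockade fits the free-particle formula with a charge between $3/4$ and 1. They suggested that a similar rule, with rational coefficients, holds for any array. Their comparison involves only $C_1$ and $C_2$. Agreement in all cumulants has since been found at special Poissonian points, for instance with charge $1/2$ in a pump [5] and $1/3$ at a Fermi-edge singularity [6]. Riwar [7] assigned fractional charges to braids formed by the eigenvalues of classical rate equations, a topological property that does not require Eq. (1). For $q=1$, Abanov and Ivanov [8] showed that the singularities of a free-fermion generating function lie on the negative $e^s$ axis. This necessary condition is used to detect interactions, also in double dots [9]. To our knowledge, it has remained open for which $q$ a given interacting system obeys Eq. (1), and how small $q$ can be.

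In this Letter we answer both questions at large bias. We prove that, for arbitrary interactions, Eq. (1) holds if and only if $q\ge q_*$, and we bound $q_*$ sharply by the number of many-body states. For coherent arrays of $N\ge2$ dots holding at most one electron, we show that the set of all thresholds is

$$
\Big\{\frac1{2N},\ \frac1{2N-1}\Big\}\ \cup\ \Big[\frac1{2N-2},\ \infty\Big). \tag{2}
$$

The two lowest charges are therefore isolated fractions, and the others form a continuum. We then locate all fractional thresholds of the double dot of Ref. [4].

Consider a finite system of dots between an emitter and a collector. Let $\sigma^{(n)}$ be its density matrix when $n$ electrons have reached the collector. At large bias it obeys rate equations of Lindblad form [10], which we take as our model:

$$
\begin{gathered}
\dot\sigma^{(n)}=\mathcal L_0\sigma^{(n)}+\mathcal J\sigma^{(n-1)},\qquad G=-iH-\tfrac12\sum_kL_k^\dagger L_k,\\
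\mathcal L_0\sigma=G\sigma+\sigma G^\dagger+\sum_{n_k=0}L_k\sigma L_k^\dagger,\qquad
\mathcal J\sigma=\sum_{n_k=1}L_k\sigma L_k^\dagger .
\end{gathered}\tag{3}
$$

The Hamiltonian $H$ conserves the electron number and is otherwise arbitrary. Each operator with $n_k=1$ removes an electron into the collector. Each operator with $n_k=0$ either adds an electron from the emitter or conserves the number, as for dephasing and phonons.

We assume a unique stationary state $\rho$, with $I>0$. By uniqueness it commutes with the electron number. We restrict all operators to its support, where $G$ and the $L_k$ have no common proper invariant subspace. The Perron–Frobenius theorem [11] then applies to $\mathcal L_0+z\mathcal J$ for $z=e^s>0$. It states that the eigenvalue with largest real part is real and simple, with positive definite left and right eigenmatrices. This eigenvalue is $\lambda(s)$.

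We call $q$ *admissible* if $\lambda$ has the form (1). Both sides are analytic for real $s$, so this is the same as equality of all cumulants.

Let us begin with the non-interacting side of the comparison. With $w=e^{qs}$ and $x=(1-T)/T$, Eq. (1) is equivalent to

$$
\frac{\lambda'(s)}q=a+bw+\int_{(0,\infty)}\frac{w}{w+x}\,\mu(dx),\qquad \int\frac{\mu(dx)}{1+x}<\infty . \tag{4}
$$

Here $\mu$ is the distribution of $x$ under $dE/2\pi$, and $a\ge0$ is the weight of $T=1$. Every such pair $a,\mu$ comes from an even $T(E)$ that is nonincreasing in $|E|$, so additional channels give nothing new.

The functions (4) are the complete Bernstein functions of $w$. A nonnegative function on $w>0$ with a limit at $w=0$ belongs to this class if and only if it continues analytically to $\operatorname{Im}w>0$ with nonnegative imaginary part. The class is also closed under pointwise limits [12]. We obtain the following criterion.

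*The charge $q$ is admissible if and only if $\lambda'$ continues analytically to the strip $0<\operatorname{Im}s<\pi/q$ and satisfies $\operatorname{Im}\lambda'\ge0$ there.*

The admissible charges, if any exist, thus form a half-line $q\ge q_*$. Equations (1) and (4) also give $\operatorname{Im}\lambda>0$ in the strip and $\lambda''\le q\lambda'$ on the real axis. Since pointwise convergence of differentiable convex functions implies convergence of their derivatives,

$$
\lambda_j\to\lambda\ \text{ on the real axis}\quad\Longrightarrow\quad q_*[\lambda]\le\liminf_j q_*[\lambda_j]. \tag{5}
$$

The transmission can be read off the edge of the strip, as is familiar for $q=1$ [13]. At $s=y+i\pi/q$, the logarithm in Eq. (1) has imaginary part $\pi$ if $x<e^{qy}$ and zero if $x>e^{qy}$. Hence $T(E)$ is given parametrically by

$$
|E|=\operatorname{Im}\lambda(y+i\pi/q-i0),\qquad T=\frac1{1+e^{qy}}. \tag{6}
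$$

We now turn to the interacting system (3) and show that $q_*$ is finite. The first step is that $\lambda'>0$ and $\lambda''>0$ for all real $s$. Let $l$ be the left eigenmatrix at $s$. The Doob transformation [14]

$$
L_k\to z^{n_k/2}l^{1/2}L_kl^{-1/2},\qquad G\to l^{1/2}Gl^{-1/2}-\lambda(s)/2
$$

gives another system of the form (3), with generating function $\lambda(s+\cdot)-\lambda(s)$. It therefore suffices to treat $s=0$, where $\lambda'=I=\operatorname{Tr}\mathcal J\rho>0$.

Put $\mathcal L=\mathcal L_0+\mathcal J$, and let the Hermitian matrix $A$ solve $\mathcal L^\dagger A=I-\mathcal J^\dagger 1$. Second-order perturbation theory gives

$$
\lambda''(0)=I+2\operatorname{Tr}\big[A(\mathcal J-I)\rho\big]=\sum_k\operatorname{Tr}\rho\,M_k^\dagger M_k,\qquad M_k=[A,L_k]+n_kL_k .
$$

The last equality follows from the standard identity $\sum_k[A,L_k]^\dagger[A,L_k]=\mathcal L^\dagger(A^2)-\{A,\mathcal L^\dagger A\}$. If every $M_k$ vanished, the equation for $A$ would become $i[H,A]=I\cdot1$, which is impossible because a commutator is traceless. So $\lambda''>0$.

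Next, $\lambda$ is an algebraic function of $z$. It therefore has convergent expansions in fractional powers of $z$ at $0$ and at $\infty$. It has a finite limit $\lambda_0$ as $z\to0$ and is unbounded as $z\to\infty$. Thus

$$
\lambda'\simeq c_-e^{\alpha s}\quad(\operatorname{Re}s\to-\infty),\qquad \lambda'\simeq c_+e^{\beta s}\quad(\operatorname{Re}s\to+\infty),
$$

with $c_\pm,\alpha,\beta>0$, and $\lambda''/\lambda'$ tends to $\alpha$ and $\beta$ uniformly in any horizontal strip. By compactness, $\operatorname{Re}(\lambda''/\lambda')$ is positive and bounded in a sufficiently thin strip around the real axis. This quantity is the derivative of $\arg\lambda'$ with respect to $\operatorname{Im}s$. Hence $0<\arg\lambda'<\pi$ in a strip of positive height, and the criterion is satisfied. Together with $\lambda''\le q\lambda'$, this proves that *every system (3) has a finite threshold*, with

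$$
\max(F,\alpha,\beta)\le q_*<\infty . \tag{7}
$$

The exponent $\alpha$ is controlled by $\mathcal L_0$, whose leading eigenvalue is $\lambda_0$. Let $r_0$ be the size of its largest Jordan block at $\lambda_0$. For small $z$ the eigenvalue equation implies

$$
1\le z\,\|\mathcal J\|\,\|(\lambda-\mathcal L_0)^{-1}\|\le Cz\,(\lambda-\lambda_0)^{-r_0}.
$$

Hence $q_*\ge\alpha\ge1/r_0$. *A fractional threshold is possible only at an exceptional point of $\mathcal L_0$.*

There is also a bound that depends only on the size of the system. Let $D$ be the largest total number of states in two adjacent charge sectors. Then

$$
q_*\ge\frac1{2D-2}. \tag{8}
$$

To prove this, choose in each sector a maximal chain of subspaces invariant under $G$ and the number-conserving $L_k$. This divides the sector into irreducible blocks. List all blocks by increasing charge, ordering them within a sector so that $G$ and the uncounted $L_k$ never map backward.

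By the Perron–Frobenius theorem, a change of basis in each block $B$ achieves

$$
G_{BB}+G_{BB}^\dagger+\sum_{n_k=0}L_{k,BB}^\dagger L_{k,BB}=\lambda_B\,1 .
$$

Since $\mathcal L_0$ is block triangular, $\lambda_B$ is one of its eigenvalues, and so $\lambda_B\le\lambda_0$.

Now conjugate $G$ and all $L_k$ by the matrix equal to $\zeta^{a_B}$ on block $B$, with $0<\zeta<1$. Let $a_B$ increase along the list by 1 within a sector and by $1/2$ from one sector to the next. The off-diagonal blocks of $G$ and of the number-conserving jumps become $O(\zeta)$. The emitter jumps become $O(\zeta^{1/2})$. A collector jump connects adjacent sectors and lowers $a_B$ by at most $D-3/2$. The eigenvalue $\lambda$ is unchanged. Taking the trace of the eigenvalue equation bounds it by the largest eigenvalue of $G+G^\dagger+\sum_kz^{n_k}L_k^\dagger L_k$, so

$$
\lambda\le\lambda_0+C\big(\zeta+z\,\zeta^{3-2D}\big).
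$$

The choice $\zeta=z^{1/(2D-2)}$ gives $\alpha\ge1/(2D-2)$, and Eq. (8) follows.

Let us apply these results to $N$ single-level dots whose Coulomb repulsion admits at most one electron. Here $D\le N+1$, so $q_*\ge1/(2N)$, even with dephasing, phonons or many lead channels.

From now on the array is coherent. An electron enters a state $|L\rangle$ at rate $\Gamma_L$, evolves under an arbitrary Hermitian $N\times N$ matrix $h$, and leaves from a state $|R\rangle$ at rate $\Gamma_R$. We exclude dark states, that is, eigenvectors of $h$ orthogonal to $|R\rangle$. Eliminating the one-electron block from the eigenvalue equation gives the renewal relation [15]

$$
\frac1z=\frac{\Gamma_L}{\lambda+\Gamma_L}\int_0^\infty e^{-\lambda t}|f(t)|^2dt,\qquad
f(t)=\sqrt{\Gamma_R}\,\langle R|e^{-iht-\Gamma_R|R\rangle\langle R|t/2}|L\rangle . \tag{9}
$$

The right side of the first equation is the Laplace transform of the waiting-time density, and $F$ is the variance of that time divided by its squared mean. Thus $z(\lambda)$ is rational, and $\lambda_0$ is its largest real zero. If this zero has order $r$, and $z$ grows as $\lambda^m$ at infinity, then $\alpha=1/r$ and $\beta=1/m$.

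Conversely, let $f$ be any normalized combination of functions $t^je^{-\nu t}$, with $\operatorname{Re}\nu>0$, that lies in an $N$-dimensional space of such functions closed under $d/dt$. Then $f$ belongs to some array, by the translation model of scattering theory [16]. Indeed, in the $L^2(0,\infty)$ inner product, $2\operatorname{Re}\langle g|\dot g\rangle=-|g(0)|^2$. On this space we can therefore write $d/dt=-ih-\frac12\Gamma_R|R\rangle\langle R|$, with $\sqrt{\Gamma_R}\langle R|g\rangle=g(0)$. Taking $|L\rangle=f$ reproduces Eq. (9).

We need two ways to obtain $q_*$ from $z(\lambda)$. For the first, let $\mathcal U$ be the upper half-plane or a quadrant in it, free of zeros and poles of $z$ and bordered by the ray $\lambda>\lambda_0$. Let $\varphi$ be the branch of $\arg z$ that vanishes on this ray.

*(A) Suppose that $\varphi\ge\Theta$ on the rest of the boundary, and that $\operatorname{Im}(z'/z)<0$ wherever $0<\varphi<\Theta$ in $\mathcal U$. Then $q=\pi/\Theta$ is admissible.*

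To see this, fix a real $y$ and continue $\lambda(y+i\theta)$ upward from $\theta=0$. The path enters $\mathcal U$ and stays on the compact curve $|z|=e^y$, which avoids zeros and poles. Along it $\varphi=\theta$, so for $\theta<\Theta$ it can reach neither the boundary nor a zero of $z'$. Thus $\lambda$ continues to the whole strip, where $\lambda'=z/z'$ has positive imaginary part.

If $z$ is a polynomial with real zeros, (A) applies to the upper half-plane with $\Theta=r\pi$. Together with Eq. (7), this gives

$$
q_*=1/r\qquad\text{for a polynomial }z(\lambda)\text{ with only real zeros}. \tag{10}
$$

For the second way, consider a family $z=(\lambda-\lambda_0)^rP_1(\lambda)/P_2(\lambda)$ with fixed $r$. The real polynomials $P_1,P_2$ have fixed degrees, are positive for $\lambda\ge\lambda_0$, and have no common non-real zero. Their coefficients and $\lambda_0$ depend continuously on a parameter $\xi$.

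Call $\theta$ *good* if $0<\theta<\pi\min(r,m)$, if $\lambda$ is analytic on $0\le\operatorname{Im}s\le\theta$, and if $\operatorname{Im}\lambda$ and $\operatorname{Im}\lambda'$ are positive there off the real axis. Every positive $\theta<\pi/q_*$ is good, since a nonconstant, nonnegative harmonic function is strictly positive.

*(B) Goodness persists under small changes of $\theta$ and $\xi$, and $q_*$ is continuous in $\xi$.*

Near $\operatorname{Re}s=-\infty$, the function $\lambda-\lambda_0$ is analytic in $e^{s/r}$ on a disc whose radius is locally uniform in $\xi$. There $\arg(\lambda-\lambda_0)$ and $\arg\lambda'$ both equal $[1+o(1)]\operatorname{Im}s/r$, and so lie in $(0,\pi)$. Near $\operatorname{Re}s=+\infty$ the same holds with $m$ in place of $r$.

On the remaining compact rectangle, $\lambda(s)$ avoids the common zeros of $P_1$ and $P_2$, and $z'\lambda'=e^s$ shows that $z'\ne0$. The implicit function theorem therefore continues $\lambda$ in both $s$ and $\xi$. The continuous functions $\operatorname{Im}\lambda/\operatorname{Im}s$ and $\operatorname{Im}\lambda'/\operatorname{Im}s$ equal $\lambda'$ and $\lambda''$ on the real axis. They are positive on the rectangle and remain so. This proves persistence, and hence upper semicontinuity of $q_*$. Equation (5) gives lower semicontinuity.

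We can now derive Eq. (2). Take a chain of aligned dots with the leads at its ends. Put $\gamma=\Gamma_R/N$ and choose the hoppings, counted from the collector, as

$$
\Omega_j=\frac\gamma2\sqrt{\frac{N^2-j^2}{4j^2-1}},\qquad j=1,\dots,N-1 .
$$

This chain is at an exceptional point of order $N$, where the escape time is known to have an Erlang distribution [17]. To check this, use Euler's continued fraction [18]:

$$
\frac{\Gamma_R}2\langle R|\frac1{p+ih}|R\rangle=\cfrac{\Gamma_R/2}{p+\cfrac{\Omega_1^2}{p+\cfrac{\Omega_2^2}{p+\cdots}}}=\frac{(p+\gamma/2)^N-(p-\gamma/2)^N}{(p+\gamma/2)^N+(p-\gamma/2)^N}.
$$

Adding 1 shows that $\det(p+ih+\frac12\Gamma_R|R\rangle\langle R|)=(p+\gamma/2)^N$. For a chain, the Laplace transform of $f$ is a constant divided by this determinant. So $f\propto t^{N-1}e^{-\gamma t/2}$, and

$$
z=(1+\lambda/\Gamma_L)(1+\lambda/\gamma)^{2N-1}. \tag{11}
$$

By Eq. (10), the threshold is $1$, $1/(2N)$ or $1/(2N-1)$ according as $\Gamma_L$ is below, equal to or above $\gamma$.

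At $\Gamma_L=\gamma$ we have the Poissonian form $\lambda=\gamma(e^{s/2N}-1)$, so the bound (8) is attained. Coherence is essential for this. Incoherent rate equations for the same $N+1$ states have $r_0\le N+1$, and hence $q_*\ge1/(N+1)$.

For $\Gamma_L>\gamma$ the statistics is not Poissonian. Put $r=2N-1$ and $\delta=\Gamma_L-\gamma$. The line $\operatorname{Im}s=r\pi$ maps onto a real segment followed by the curve

$$
\arg(\lambda+\gamma)=\pi-\phi,\qquad \arg(\lambda+\Gamma_L)=r\phi,\qquad 0<\phi<\frac{\pi}{r+1}.
$$

The law of sines and Eq. (6) give the transmission of the fermions of charge $1/r$:

$$
|E|=\delta\,\frac{\sin\phi\,\sin r\phi}{\sin(r+1)\phi},\qquad
\frac{1-T}T=\frac{\delta\sin r\phi}{\gamma\sin(r+1)\phi}\left[\frac{\delta\sin\phi}{\Gamma_L\sin(r+1)\phi}\right]^{1/r}. \tag{12}
$$

Here $b=0$, because $\beta=1/(2N)<1/r$.

No other threshold lies below $1/(2N-2)$. Such a threshold requires $r,m\ge2N-1$, by Eq. (7). If $f\sim t^{\ell-1}$ at small $t$, then $m=2\ell$, so $\ell\ge N$. If the highest power of $t$ multiplying an exponential in $f$ is $t^{J-1}$, then $r\le2J$, so $J=N$. Thus $f$ is a single exponential times a polynomial of degree $N-1$ that vanishes to order $N-1$ at zero. This forces Eq. (11), with some $\gamma>0$.

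It remains to fill the half-line in Eq. (2). For $1\le J\le N-1$, take $\Gamma_L=1$ and $f=e^{-t/2}g(t)$, where $g$ has the Laplace transform

$$
\hat g(p)\propto\frac{p+\xi}{p^J(p+1)},\qquad 0<\xi\le1 .
$$

This requires $J+1\le N$ dots. With $u=\lambda+1$, Eq. (9) gives $z=u^{2J}(u+1)^J(u+2)/P_2$, where $P_2$ has degree $J+1$ and is positive for $u\ge0$. Hence (B) applies.

At $\xi=1$ we have $z=u^{2J}$ and $q_*=1/(2J)$. At $\xi=0$ the order $r$ drops to $\max(2J-2,1)$. By Eqs. (5) and (7), the lower limit of $q_*$ as $\xi\to0$ is at least the reciprocal of this number. Continuity shows that the family covers $[1/(2J),1/(2J-2))$ for $J\ge2$, and $[1/2,1)$ for $J=1$.

Finally, take $\Gamma_L=4$ and $f\propto\xi e^{-\xi t}+(1-\xi)e^{-2t}$, with $0<\xi\le1$. Here $r=1$, $m=2$, and all zeros of $z$ are real, so (B) applies again. At $\xi=1$, Eq. (10) gives $q_*=1$. As $\xi\to0$, the mean waiting time stays bounded while its variance diverges, so $q_*\ge F\to\infty$. This covers $[1,\infty)$ and completes the proof of Eq. (2).

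We now specialize to the serial double dot of Ref. [4], with hopping $\Omega_0$ and detuning $\epsilon$. Define $\omega,\eta\ge0$ and $\delta$ by

$$
(\omega+i\eta)^2=4\Omega_0^2+(|\epsilon|+i\Gamma_R/2)^2,\qquad \delta=\Gamma_L-\Gamma_R/2 .
$$

Then $|f|^2=2\Gamma_R\Omega_0^2e^{-\Gamma_Rt/2}(\cosh\eta t-\cos\omega t)/(\omega^2+\eta^2)$. With $u=\lambda+\Gamma_R/2$ and $v=u^2$, Eq. (9) becomes

$$
z=\frac{(1+\delta/u)(v-\eta^2)(v+\omega^2)}{2\Gamma_L\Gamma_R\Omega_0^2}. \tag{13}
$$

We first show that *$q=1$ is admissible whenever $\Gamma_L\le\Gamma_R/2$*. In this whole region, no zero-frequency cumulant can distinguish the blockaded double dot from a suitable non-interacting conductor.

The case $\omega=\eta=0$ follows from Eq. (10). Otherwise, apply (A) to the first quadrant of $u$, with

$$
\varphi=\arg(1+\delta/u)+\arg(v-\eta^2)+\arg(v+\omega^2).
$$

For $\delta\le0$ each term lies in $[0,\pi]$. On the imaginary axis, and on the real axis below the largest zero, at least one term equals $\pi$. Inside the quadrant,

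$$
\begin{aligned}
-\frac{\operatorname{Im}(z'/z)}{\operatorname{Im}u}
&=\frac1{|u+\delta|^2}-\frac1{|u|^2}+\frac{2(|v|+\eta^2)}{|v-\eta^2|^2}-\frac{2(\omega^2-|v|)}{|v+\omega^2|^2}\\
&\ge\Big(\frac1{|u+\delta|^2}-\frac1{|u|^2}\Big)+\Big(\frac2{|v-\eta^2|}-\frac2{|v+\omega^2|}\Big).
\end{aligned}\tag{14}
$$

For real $c<c'$ and $\operatorname{Im}X>0$, the inequality $\arg(X-c)+\arg(X-c')<\pi$ is equivalent to $|X-c'|<|X-c|$. If $\varphi<\pi$, the last two terms of $\varphi$ sum to less than $\pi$, so the second bracket is positive. Also,

$$
\arg(u+\delta)+\arg u\le\arg(1+\delta/u)+\arg(v-\eta^2)<\pi,
$$

so the first bracket is nonnegative. Thus (A) holds with $\Theta=\pi$. When $\delta<0$, the same inequalities also hold at $\varphi=\pi$.

A fractional threshold requires the largest real zero of Eq. (13) to be multiple. This happens in exactly three cases.

*(i) $\omega=\eta=0$ and $\delta\ge0$.* This means $\epsilon=0$, $\Gamma_R=4\Omega_0$ and $\Gamma_L\ge\Gamma_R/2$, which is the chain (11) with $N=2$. We have $q_*=1/4$ at $\Gamma_L=\Gamma_R/2$, and $q_*=1/3$ for every larger $\Gamma_L$.

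*(ii) $\eta=\delta=0$ and $\omega>0$.* Here $z\propto v(v+\omega^2)$, whose inverse has a branch point at $\operatorname{Im}s=\pi$. Hence $q_*=1$.

*(iii) $\delta=-\eta<0$.* In terms of the device parameters, this is the surface

$$
4\Omega_0^2=\Gamma_L(\Gamma_R-\Gamma_L)\left[1+\frac{4\epsilon^2}{(\Gamma_R-2\Gamma_L)^2}\right],\qquad \Gamma_L<\Gamma_R/2 . \tag{15}
$$

On it $r=2$ and $m=4$. Moreover, $\varphi>\pi$ strictly on the rest of the boundary, and Eq. (14) is positive up to and including $\varphi=\pi$. The proof of (A) then shows that $\theta=\pi$ is good. By (B), $1/2\le q_*<1$, and $q_*$ varies continuously with $\epsilon$. At $\epsilon=0$ we have $\omega=0$, and Eq. (10) gives $q_*=1/2$. As $\epsilon\to\infty$ along the surface, $\eta/\omega\to0$, and Eq. (13) tends to case (ii) after rescaling $u$ and $z$. Neither rescaling affects the criterion, so $q_*\to1$ by Eq. (5).

Therefore *the double dot has $q_*<1$ precisely in cases (i) and (iii), and its fractional thresholds are $1/4$, $1/3$ and every number in $[1/2,1)$.*

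For aligned levels with $\Gamma_R<4\Omega_0$ and $\delta>0$, even $q=1$ fails. There $z\propto u(u+\delta)(u^2+\omega^2)$, so $r=1$, $m=4$ and $q_*\ge1$. Suppose that $\pi/2<\theta<\pi/q_*$. Along the line $\operatorname{Im}s=\theta$, the point $u$ stays in the upper half-plane while its argument goes from $\theta$ to $\theta/4$. It must cross the imaginary axis at some $u=iy$, $y>0$. There $z\propto iy(\delta+iy)(\omega^2-y^2)$ can have argument $\theta$ only if $y<\omega$ and $\theta=\pi/2+\arctan(y/\delta)$. Hence

$$
q_*\ge\frac{\pi}{\pi/2+\arctan(\omega/\delta)}>1 . \tag{16}
$$

For the symmetric, aligned device, $\Gamma_L=\Gamma_R=\Gamma$ and $\epsilon=0$, Eqs. (10) and (16) give

$$
q_*>1\ \ (\Gamma<4\Omega_0),\qquad q_*=\tfrac13\ \ (\Gamma=4\Omega_0),\qquad q_*=1\ \ (\Gamma>4\Omega_0).
$$

So the fractional charge that Ref. [4] obtains for this device at weak coupling does not extend to all cumulants. An exact one appears instead at $\Gamma=4\Omega_0$. There Eq. (12) describes fermions of charge $1/3$ with peak transmission $8/11$. Their Fano factor is $13/49$, in agreement with the general noise formula of Ref. [4].

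The threshold jumps at this point, although the noise varies smoothly through exceptional points [19]. Exact tuning is not needed for a finite number of cumulants. The first $n$ cumulants are in one-to-one linear correspondence with the first $n$ moments $\int T^jdE$. Since the transmission (12) takes a continuum of values, these moments lie in the interior of the moment cone. Charge $1/3$ therefore reproduces the first $n$ cumulants throughout an open neighborhood of the device, whose size depends on $n$.

The rationality suggested in Ref. [4] also fails for the noise-based definition used there. That definition writes $C_2=\int t(1-kt)\,dE/2\pi$, where $t(E)$ is the energy-resolved current. Take the limit of $N$ well-separated levels with a common collector width $\gamma$ and emitter weights $a_j$, $\sum_ja_j=1$. The transit time is then exponential, so $F=1-2I/W$ with $W=\Gamma_L+\gamma$. As in Ref. [4], the coherence between a level and a collector state decays at rate $W/2$. Thus $t(E)$ consists of Lorentzians of full width $W$ and weights $Ia_j$, and $\int t^2dE/2\pi=2I^2\sum_ja_j^2/W$. It follows that $k=1/\sum_ja_j^2$. This gives the value $k=2$ of Ref. [4] for two equal weights, but it takes every real value between 1 and $N$.

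In conclusion, the long-time statistics of every finite system (3) is exactly that of free fermions of charge $qe$ for all $q\ge q_*$, and for no smaller $q$. Fractional thresholds occur only at exceptional points. For $N$ dots in Coulomb blockade they reach down to $1/(2N)$, and their complete set follows from Eq. (2). Whenever a fractional charge is admissible, so is the charge $e$. Agreement with Eq. (1), even in all cumulants, therefore cannot establish that the carriers are fractional. These results concern unidirectional transport described by the large-bias rate equations; finite bias and temperature remain open.
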